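# A direct proof of the Enriquez–Felder theorem on commuting difference operators on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez and Felder attached a commuting family of difference-evaluation operators to a compact Riemann surface with a holomorphic differential. Their proof goes through the centre of a quantum current algebra at the critical level. We write each operator as a single sum over $n+1$ points. One application of Fay's identity then turns the product of two operators into a visibly symmetric expression, and the same formula gives their normalization property. We also derive their action on correlation functions directly from the defining relations of the algebra.

## 1. Introduction

The main theorem of Enriquez and Felder [EF] is their Theorem 0.2, detailed in their Theorem 10.1 and Proposition 9.1. It concerns operators $T_z^{(\Pi)}$ on symmetric functions $\Phi(\lambda\,|\,u_1,\dots,u_n)$, where the $u_i$ lie on a curve of genus $g$ and $\lambda\in\mathbb C^g$. It makes four assertions.

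1. The operators preserve a space of formal functions and, for $\Pi=1$, a space of global sections.
2. They commute.
3. They normalize certain difference operators $\hat f[\rho]$.
4. They describe the action of a quantum Sugawara current $T(z)$ on correlation functions.

**Previous work.** The only proof in arbitrary genus that I know is the original one. It shows that $T(z)$ is central in the algebra of Enriquez and Rubtsov [ER]. It then uses Poincaré–Birkhoff–Witt (PBW) decompositions to identify a function space with a space of invariant forms on an induced module. This gives the case $\Pi=1$, and a further argument extends commutativity to all $\Pi$. In genus zero the operators come from the Yangian action studied by Tarasov and Varchenko; see [TV] and [EF, §11].

**What is new.** We prove assertions 1–3 without any quantum algebra. Assertions 2 and 3 both follow from one formula, (3.3), and assertion 1 is a cancellation of two residues. The argument allows two independent weight functions in place of $\Pi$. In particular it proves assertion 3 for every $\Pi$, whereas [EF, Theorem 10.1] proves it for $\Pi=1$.

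Assertion 4 is a statement about the algebra, and §5 proves it from the defining relations. As in [EF], we move one current past the others, but we reduce the bookkeeping to linear identities for one kernel. Centrality, PBW decompositions and invariant forms on induced modules are not used. From [EF] we take only the setting and definitions.

Lemma 3 is Fay's trisecant identity [F], read as a zero–pole modification of a Cauchy kernel as in Ball and Vinnikov [BV]; we include its short proof. Proving commutativity through such identities is familiar in genus one; see [R] and, recently, [GR].

**Misprints.** The theorem of [EF] must be read with the following corrections, where $q=e^\hbar$.

- The shifts of $\lambda$ lack a factor $\sinh(\hbar\partial)/(\hbar\partial)$. Without it the operators do not commute for $g\ge2$.
- In the definition of $\beta$, which enters the coefficient $b'_\lambda$, the tensor $\tau$ should be $\hbar\tau$.
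- The terms $\rho_\lambda(u_i)$ in $\hat f[\rho]$ and $G_{2\lambda}(z,u_i)$ in Theorem 0.2 should be evaluated at $q^\partial u_i$. The shift in the $i$-th evaluation term should be evaluated at $u_i$.

The appendix matches our formulas with those of [EF] and justifies these corrections.

## 2. The operators

Let $X$ be a compact Riemann surface of genus $g\ge1$ with a holomorphic differential $\omega\ne0$. Let $S$ be a finite set containing the zeros of $\omega$, and fix $P\in S$. Write $\mathcal K$ for the direct sum of the Laurent series fields at the points of $S$, and $R\subset\mathcal K$ for the rational functions regular off $S$.

Put $\partial\varphi=d\varphi/\omega$ and $s=e^{\hbar\partial}$. Let $x^\pm$ be the image of $x$ under the flow of $\partial$ for time $\pm\hbar$, so that $\varphi(x^\pm)=(s^{\pm1}\varphi)(x)$.

Fix canonical cycles $\mathcal A_a,\mathcal B_a$ and holomorphic differentials with $\oint_{\mathcal A_b}\omega_a=2\pi i\delta_{ab}$. Points are lifted to the universal cover when necessary, those of $S$ to a fixed fundamental polygon. A function on the cover has *type* $\lambda$ if it is unchanged along $\mathcal A_a$ and is multiplied by $e^{-2\lambda_a}$ along $\mathcal B_a$. Let $L_\lambda(D)$ be the space of meromorphic functions of type $\lambda$ with poles bounded by the divisor $D$.

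### Two classical kernels

The facts recalled here are in [F, Chapters I–II].

Let $\Omega\subset\mathbb C^g$ be an open set on which $L_\lambda((g-1)P)=0$, and fix $\lambda_0\in\Omega$. This is the genericity assumption of [EF]. By Riemann–Roch, if $D\ge(g-1)P$, the polar coefficients in excess of $(g-1)P$ are linear coordinates on $L_\lambda(D)$. The corresponding basis is holomorphic in $\lambda$.

In particular, for $z\notin S$ there is a unique function
$$C_\lambda(z,\cdot)\in L_\lambda((g-1)P+z),\qquad \operatorname{res}_{y=z}C_\lambda(z,y)\,\omega(y)=-1 .$$
The form $C_\lambda(z,y)\omega(z)$ is the Szegő kernel. It is holomorphic in $\lambda$ and meromorphic in $(z,y)$, with poles only on the diagonal and at $y=P$. In $z$ it has type $-\lambda$ and vanishes to order at least $g-1$ at $P$.

Let $E(x,y)$ be the prime form. It is antisymmetric and vanishes only on the diagonal, to first order. Put $\omega_{y-P}(x)=d_x\log\bigl(E(x,y)/E(x,P)\bigr)$ and
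$$Q^\pm(x,y)=\frac{E(x^\pm,y)\,E(x,P)}{E(x,y)\,E(x^\pm,P)}=\exp\int_x^{x^\pm}\omega_{y-P},\qquad \nu_a^\pm(x)=\frac12\int_x^{x^\pm}\omega_a .$$
As a function of $y$, $Q^\pm(x,y)$ has divisor $x^\pm-x$ and type $-\nu^\pm(x)$.

We expand all these functions in $\hbar$. The coefficients are meromorphic, with poles only over $S$ and on diagonals, and
$$Q^\pm=1+O(\hbar),\qquad \nu^\pm=O(\hbar),\qquad C_\lambda(x,x^\pm)=\mp\hbar^{-1}(1+O(\hbar)).$$
The coefficients of these three series are single-valued in $x$.

### Statement

Let $\mathcal K_n$ be the direct sum of the rings $\mathbb C[[u_1,\dots,u_n]][u_1^{-1},\dots,u_n^{-1}]$ over all assignments of the variables to points of $S$. We use two spaces.

- $\mathcal S_n$ is the symmetric part of $\mathcal K_n[[\lambda-\lambda_0]]((\hbar))$.
- $\mathcal F_n$ consists of Laurent series in $\hbar$ whose coefficients are holomorphic for $\lambda\in\Omega$ and $u_i\notin S$, symmetric in the $u_i$, and of type $\lambda$ in each $u_i$.

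Fix $c^+,c^-\in\mathcal K((\hbar))$. For a symmetric function $\Phi$ of $n$ variables, a function $\rho_\lambda$ of one variable, and a set $Y$ of $n+1$ variables, define
$$(F[\rho]\Phi)(\lambda|Y)=\sum_{x\in Y}\sum_{\epsilon=\pm}c^\epsilon(x)\,\rho_\lambda(x^\epsilon)\prod_{t\in Y\setminus x}Q^\epsilon(x,t)\;\Phi\bigl(\lambda+\nu^\epsilon(x)\,\big|\,Y\setminus x\bigr),\tag{2.1}$$
$$(T_z\Phi)(\lambda|u_1,\dots,u_n)=-\bigl(F[C(z,\cdot)]\Phi\bigr)(\lambda|z,u_1,\dots,u_n).\tag{2.2}$$

The operators $\hat f[\rho]$ and $T_z^{(\Pi)}$ of [EF] are the case
$$c^+(x)=\frac{\Pi(x)}{\hbar},\qquad c^-(x)=-\frac{\kappa(x)}{\hbar\,\Pi(x^-)}.\tag{2.3}$$
Here $\Pi\in\mathcal K[[\hbar]]$ is invertible and $\kappa\in1+\hbar R[[\hbar]]$ is recalled in §5. In (2.2), the terms $x=z$ are the two difference terms of [EF], and the terms $x=u_i$ are the evaluation terms.

**Theorem 1.** *For arbitrary $c^\pm$ the following hold.*

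*(a) The Laurent coefficients of $T_z$ in $z$ preserve $\mathcal S_n$. If $c^\pm\in R((\hbar))$, as happens for $\Pi=1$, then $T_z$ is an endomorphism of $\mathcal F_n$ for every $z\in X\setminus S$.*

*(b) $T_zT_w=T_wT_z$ on these spaces.*

*(c) Let $D=NP$ with $N\in\mathbb Z$, or let $D\ge(g-1)P$ be any divisor supported on $S$. Then $T_z$ preserves the common kernel of the $F[\rho]$, where $\rho$ runs over the families $\rho_\lambda\in L_\lambda(D)$.*

**Theorem 2.** *In the setting of §5.1, and with the choice (2.3), the current $T(z)$ acts on correlation functions by $T_z$.*

## 3. Commutativity and normalization

For a pair $\mathbf x=(x,\epsilon)$ write
$$x'=x^\epsilon,\qquad c_{\mathbf x}=c^\epsilon(x),\qquad \nu_{\mathbf x}=\nu^\epsilon(x),\qquad Q_{\mathbf x}(t)=Q^\epsilon(x,t).$$
Abbreviate $C=C_\lambda$, and put
$$\rho^{\mathbf x}(y)=\frac1{Q_{\mathbf x}(y)}\left(\rho(y)-\rho(x')\frac{C(x,y)}{C(x,x')}\right).\tag{3.1}$$

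**Lemma 3.** *Let $D\ge(g-1)P$, let $x$ lie outside $S$ and the support of $D$, and let $\hbar\neq0$ be small. Then $\rho\mapsto\rho^{\mathbf x}$ maps $L_\lambda(D)$ to $L_{\lambda+\nu_{\mathbf x}}(D)$. Moreover,*
$$C_{\lambda+\nu_{\mathbf x}}(w,y)\,\frac{Q_{\mathbf x}(y)}{Q_{\mathbf x}(w)}=C(w,y)-C(w,x')\frac{C(x,y)}{C(x,x')}.\tag{3.2}$$

*Proof.* The bracket in (3.1) belongs to $L_\lambda(D+x)$ and vanishes at $x'$. Division by $Q_{\mathbf x}$ removes the pole at $x$, creates none at $x'$, and adds $\nu_{\mathbf x}$ to the type.

Now take $\rho=C(w,\cdot)$ and $D=(g-1)P+w$. The form $\rho^{\mathbf x}\omega$ has residue $-1/Q_{\mathbf x}(w)$ at $w$. By uniqueness, $\rho^{\mathbf x}=C_{\lambda+\nu_{\mathbf x}}(w,\cdot)/Q_{\mathbf x}(w)$, which is (3.2). ∎

Identity (3.2) also holds after expansion in $\hbar$. In the rest of this section we compute with series whose coefficients may have poles on the diagonals.

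Let $Y$ be a set of $n+2$ variables containing $w$. For pairs $\mathbf x,\mathbf y$ with $x\ne y$ in $Y$, put
$$W_{\mathbf x\mathbf y}=c_{\mathbf x}c_{\mathbf y}\,\frac{Q_{\mathbf x}(y)}{Q_{\mathbf x}(y')}\prod_{t\in Y\setminus\{x,y\}}Q_{\mathbf x}(t)Q_{\mathbf y}(t)\;\Phi\bigl(\lambda+\nu_{\mathbf x}+\nu_{\mathbf y}\,\big|\,Y\setminus\{x,y\}\bigr).$$
Then $W_{\mathbf x\mathbf y}=W_{\mathbf y\mathbf x}$, because
$$\frac{Q_{\mathbf x}(y)}{Q_{\mathbf x}(y')}=\frac{E(x',y)\,E(x,y')}{E(x,y)\,E(x',y')}.$$

Applying (2.1) twice gives
$$-(F[\rho]\,T_w\Phi)(\lambda|Y\setminus w)=\sum_{\substack{\mathbf x,\mathbf y\\ x\ne y,\ x\ne w}}W_{\mathbf x\mathbf y}\,\rho(x')\,C_{\lambda+\nu_{\mathbf x}}(w,y')\frac{Q_{\mathbf x}(y')}{Q_{\mathbf x}(w)}.$$
Substitute (3.2). Its right side vanishes when $x=w$, so the restriction $x\ne w$ can then be dropped:
$$\boxed{-(F[\rho]\,T_w\Phi)(\lambda|Y\setminus w)=\sum_{\substack{\mathbf x,\mathbf y\\x\ne y}}W_{\mathbf x\mathbf y}\left(\rho(x')C(w,y')-\rho(x')C(w,x')\frac{C(x,y')}{C(x,x')}\right).}\tag{3.3}$$

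**Proof of Theorem 1(b).** Take $Y=\{z,w,u_1,\dots,u_n\}$ and $\rho=C(z,\cdot)$. Then
$$T_zT_w\Phi=\sum W_{\mathbf x\mathbf y}\,C(z,x')C(w,y')-\sum W_{\mathbf x\mathbf y}\,C(z,x')C(w,x')\frac{C(x,y')}{C(x,x')}.$$
The product $T_wT_z\Phi$ involves the same $Y$ and the same $W$. The first sum is symmetric in $z,w$ because $W_{\mathbf x\mathbf y}=W_{\mathbf y\mathbf x}$. The second is the same term by term. ∎

**Proof of Theorem 1(c).** For $N<g-1$ we have $L_\lambda(NP)=0$, so assume $D\ge(g-1)P$. Let $\rho_{k,\lambda}$ be the basis of $L_\lambda(D)$ from §2. It suffices to take $\rho$ in this basis. By Lemma 3,
$$\rho^{\mathbf x}=\sum_k m_k(\lambda,\mathbf x)\,\rho_{k,\lambda+\nu_{\mathbf x}}.$$
The $m_k$ are polar coefficients of (3.1) at $S$, so they too expand in $\hbar$ with meromorphic coefficients.

Interchange $\mathbf x$ and $\mathbf y$ in the first term of (3.3). The bracket becomes $C(w,x')\,Q_{\mathbf x}(y')\,\rho^{\mathbf x}(y')$. Summing over $\mathbf y$ gives
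$$-(F[\rho]\,T_w\Phi)(\lambda|Y\setminus w)=\sum_{\mathbf x,k}c_{\mathbf x}\,C(w,x')\,m_k(\lambda,\mathbf x)\prod_{t\in Y\setminus x}Q_{\mathbf x}(t)\;(F[\rho_k]\Phi)(\lambda+\nu_{\mathbf x}|Y\setminus x).$$
The right side vanishes if all $F[\rho_k]\Phi$ do. ∎

## 4. The poles cancel

**Proof of Theorem 1(a).** Work in local coordinates, and call a series *regular* if its coefficients have poles only over $S$. The functions
$$C^\circ(z,y)=C(z,y)E(y,z),\qquad p^\epsilon(x)=E(x,P)/E(x^\epsilon,P),\qquad C(z,z^\epsilon)$$
are regular, and $s$ preserves regularity. So the term $(x,\epsilon)$ of (2.2) is a regular series divided by $\prod_{t\ne x}E(x,t)$. Hence $T_z\Phi$ has at most simple poles on the diagonals.

A symmetric function cannot have a simple pole along $u_i=u_j$. Along $u=z$, where $u=u_i$, only the terms $x=u$ and $x=z$ are singular. For each $\epsilon$ their singular factors are
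$$C(z,u^\epsilon)Q^\epsilon(u,z)=\frac{p^\epsilon(u)\,C^\circ(z,u^\epsilon)}{E(u,z)},\qquad 
C(z,z^\epsilon)Q^\epsilon(z,u)=\frac{p^\epsilon(z)\,C(z,z^\epsilon)E(z^\epsilon,u)}{E(z,u)}.$$
At $u=z$ the numerators agree, as do the remaining factors of the two terms. The denominators are opposite, so the poles cancel. This proves the statement for $\mathcal S_n$.

For $\mathcal F_n$ it remains to check types in each term. In a variable $t\neq x$, the product $Q_{\mathbf x}(t)\,\Phi(\lambda+\nu_{\mathbf x}|\dots)$ has type $\lambda$. If $x=u_i$, the only factor multivalued in $x$ is $C(z,x')$, which has type $\lambda$ in $x$ and $-\lambda$ in $z$. If $x=z$, the factor $C(z,z')$ is single-valued. So every term has type $\lambda$ in each $u_i$ and is single-valued in $z$. ∎

This proves assertions 1–3.

## 5. Correlation functions

### 5.1 Definitions and precise statement

**The pairing.** Put $\langle\varphi,\varphi'\rangle=\sum_S\operatorname{res}\varphi\varphi'\omega$ on $\mathcal K$. Its reproducing kernel $\delta(z,w)$ satisfies $\partial_w\delta=-\partial_z\delta$. Let $\mathfrak m\subset\mathcal K$ consist of the series with no poles that vanish at $P$.

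Let $r_a$ be additively multivalued functions with poles in $S$, zero $\mathcal A$-periods and $\mathcal B$-periods $-\delta_{ab}$. They are chosen so that $\Lambda=\operatorname{span}(r_a)\oplus\mathfrak m$ is an isotropic complement of $R$. Let $\eta^i,\eta_i$ be dual bases of $R,\Lambda$. Put $\mathcal K_{\rm out}=R\oplus\operatorname{span}(r_a)$, so that $\mathcal K=\mathcal K_{\rm out}\oplus\mathfrak m$ and $\partial\mathcal K_{\rm out}\subset R$. Riemann's bilinear relation gives
$$\langle r,r_a\rangle=\frac1{2\pi i}\oint_{\mathcal A_a}r\omega\qquad(r\in R).\tag{5.1}$$

**The algebra.** Put $\mathsf T=\sinh(\hbar\partial)/(\hbar\partial)$ and $M=\mathsf T+U$. Here $U:\Lambda\to R[[\hbar]]$ has kernel $\tau=\sum U\eta_i\otimes\eta^i\in(R\otimes R)[[\hbar]]$, and is chosen so that
$$Z(z,w)=2\hbar\sum_i(M\eta_i)(z)\,\eta^i(w)\quad\text{satisfies}\quad Z(z,w)+Z(w,z)=2\hbar\,\mathsf T_z\delta(z,w).\tag{5.2}$$

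The algebra has currents $e(z),f(z)$ and Cartan generators $h^+[r]$, $h^-[\varphi]$ for $r\in R$, $\varphi\in\Lambda$. We write $f[\varphi]=\langle f,\varphi\rangle$, and similarly for other currents. Put
$$L^+(z)=\hbar\sum_i h^+[\eta^i]\,(M\eta_i)(z),\qquad L^-(z)=-\hbar\sum_i h^-[\eta_i]\,\eta^i(z),\qquad K^\pm=\exp L^\pm.$$

We need the following defining relations of [EF, §2.2], written in generating form at level $-2$. For $h$ in the span of the Cartan generators,
$$[h,e]=\mathsf a_h\,e,\qquad [h,f]=-\mathsf b_h\,f,\qquad [h,L^+]=\mathsf a_h-\mathsf b_h,\qquad [h,L^-]=s^2\mathsf a_h-\mathsf b_h.\tag{5.3}$$
For $h^+[r]$ we have $\mathsf a=\mathsf b=2r$. For $h^-[\varphi]$ we have $\mathsf a=2M((s^{-2}\varphi)_\Lambda)$ and $\mathsf b=2M\varphi$, the subscript denoting projection along $R$. In particular $\mathsf a_{L^+(w)}(z)=Z(w,z)$ and $\mathsf a_{L^-(w)}(z)=-s_w^2Z(z,w)$. Further, for all $\varphi\in\mathcal K$,
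$$(\varphi(z)-\varphi(w^-))\,e(z)e(w)=(\varphi(z)-\varphi(w^-))\exp(Z(z,w))\,e(w)e(z),\tag{5.4}$$
$$\hbar\,[e(z),f(w)]=\delta(z,w)K^+(z)-\delta(z,w^{++})K^-(w).\tag{5.5}$$

**Modified currents.** Put $k^+=\exp(\frac1{1+s}L^+)$. Let $k^-$ be $\exp(-\frac s{1+s}L^-)$ times the scalar in $1+\hbar R[[\hbar]]$ for which $K^-(z)=k^-(z)^{-1}k^-(z^-)^{-1}$. As in [EF, §3], fix $\alpha\in\hbar(R\otimes R)[[\hbar]]$ with
$$2\alpha(w^+,z)-2\alpha(z^+,w)=\frac{s_zs_w(s_zs_w-1)}{(1+s_z)(1+s_w)}Z(z,w).\tag{5.6}$$
Define
$$k_R(z)=\exp h^+[\alpha(\cdot,z)],\qquad A(z)=k^+(z^+)^{-1}k_R(z)^{-1},\qquad B(z)=k_R(z)k^-(z^-),$$
$$\tilde e(z)=A(z)e(z^+),\qquad \tilde f(z)=f(z)B(z),\qquad H^\pm(z)=A(z)K^\pm(z^\pm)B(z^\pm).$$
With $k_0(z)=k^+(z^{++})k_R(z^+)k_R(z)^{-1}$ we have
$$H^+(z)=k_0(z)k^-(z),\qquad H^-(z)=\kappa_0(z)\,k_0(z^-)^{-1}k^-(z^-)^{-1}.$$
The scalar $\kappa_0(z)=\exp\bigl(2\alpha(z^-,z^-)-2\alpha(z^+,z^-)\bigr)$ comes from moving $K^-$ past $k_R$. In the notation of [EF], $H^+=k^+_{tot}$ and $H^-=\kappa_0k^-_{tot}$.

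Write $y\ll z$ for expansion in the region where $y$ is closer to $S$ than $z$ is. The Sugawara current is
$$\begin{aligned}T(z)={}&\tilde e(z)\,\tilde f\bigl[C_\lambda(z,y)|_{y\ll z}\bigr]-\tilde f\bigl[C_\lambda(z,y)|_{z\ll y}\bigr]\,\tilde e(z)\\&-\hbar^{-1}C_\lambda(z,z^+)H^+(z)+\hbar^{-1}C_\lambda(z,z^-)H^-(z),\end{aligned}\tag{5.7}$$
where $\tilde f$ is paired in the variable $y$.

**Weights.** Define the *weight* of a Cartan element by $[h,\tilde e]=\operatorname{wt}(h)\,\tilde e$. Thus
$$\operatorname{wt}(h)=s\,\mathsf a_h+[h,\log A].$$
The weight of a product of exponentials is the sum of the weights of the exponents.

Let $\mathfrak H_{\rm out}$ be the $\hbar$-adically completed span of the $h^+[r]$ and the $h_a=h^-[r_a]$. This space is abelian. Indeed, for $h\in\mathfrak H_{\rm out}$ we have $\mathsf a_h=\mathsf b_h\in\mathcal K_{\rm out}[[\hbar]]$. By (5.3), $h$ commutes with every $h^+[r]$, and $[h,h_a]=-\hbar^{-1}\langle(s^2-1)\mathsf a_h,r_a\rangle$. This vanishes by (5.1), since $((s^2-1)\mathsf a_h)\omega$ is the differential of a function without $\mathcal A$-periods.

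It follows that
$$\operatorname{wt}(h^+[r])=2sr,\qquad \operatorname{wt}(h_a)=2sMr_a\equiv2r_a\pmod{R[[\hbar]]}.\tag{5.8}$$
So $\operatorname{wt}$ maps $\mathfrak H_{\rm out}$ bijectively onto $\mathcal K_{\rm out}[[\hbar]]$. There is therefore a unique factorization $k^-=k_{\rm out}k_{\mathfrak m}$ in which $\log k_{\rm out}(z)$ has coefficients in $\mathfrak H_{\rm out}$ and $k_{\mathfrak m}(z)$ has weight in $\mathfrak m$.

Reordering gives $(k^-)^{-1}=\kappa_1k_{\rm out}^{-1}k_{\mathfrak m}^{-1}$, with $\kappa_1\in1+\hbar R[[\hbar]]$ by (5.3). The function $\kappa$ defined at the start of [EF, §9] is $\kappa(z)=\kappa_0(z)\kappa_1(z^-)$.

**Hypotheses.** Let $\mathbb V$ be a module over the completed algebra at level $-2$. Thus, modulo any power of $\hbar$, each vector is killed by all sufficiently high modes. Let $v\in\mathbb V$ and a linear form $\ell$ satisfy:

- $k_{\mathfrak m}(z)v=v$, and $\tilde f[\varphi]v=0$ whenever $\varphi\in\mathcal K$ has poles bounded by $(g-1)P$;
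- $\ell$ is an eigenform of all $h^+[r]$, and $\ell\circ f[\rho]=0$ for all meromorphic $\rho$ of type $\lambda_0$ regular off $S$.

The hypotheses of [EF] are a case of these, with $\ell=\xi\circ\psi_{\lambda_0}$. Their elements $\tilde h[o]$, which kill $v$, are the coefficients of $\log k_{\mathfrak m}$. Their series $\pi$, defined by $\ell\circ k^+(z)=\pi(z)\ell$, encodes the eigenvalues of $\ell$.

Put
$$\ell_\lambda=\ell\circ\exp\sum_a(\lambda-\lambda_0)_a\,h_a,\qquad \Phi(\lambda|u_1,\dots,u_n)=\ell_\lambda\bigl(\tilde e(u_1)\cdots\tilde e(u_n)v\bigr).$$
Theorem 2 asserts that $\Phi\in\mathcal S_n$ and
$$\ell_\lambda\bigl(T(z)\,\tilde e(u_1)\cdots\tilde e(u_n)v\bigr)=(T_z\Phi)(\lambda|u_1,\dots,u_n),\tag{5.9}$$
where $\Pi$ is determined by $\pi$ as in Step 3 below.

### 5.2 Proof of Theorem 2

**Step 1: two weights.** Put
$$J(z,w)=\frac{s_z}{1+s_z}Z(z,w)+2\alpha(w,z),\qquad \Delta(z,w)=\frac{s_z-1}{\partial_z}\delta(z,w).$$
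Then $A(z)=\exp(-\frac12h^+[J(z,\cdot)])$, and (5.6) says
$$s_wJ(z,w)=\frac{s_zs_w^2}{1+s_w}Z(z,w)+2\alpha(z^+,w).\tag{5.10}$$
Subtract $s_zJ(w,z)$ and use (5.2):
$$s_wJ(z,w)-s_zJ(w,z)=s_zs_wZ(z,w)-\Delta(z,w).\tag{5.11}$$

By (5.3),
$$\operatorname{wt}(L^-(w))(z)=-s_zs_w^2Z(z,w)+(s_w^2-1)J(z,w).\tag{5.12}$$
Up to a scalar, $\log B(w)=h^+[\alpha(\cdot,w)]-\frac1{1+s_w}L^-(w)$. So (5.10) and (5.12) give
$$\operatorname{wt}(B(w))(z)=J(z,w).$$
Adding the weights of the three factors of $H^+$ and using (5.11), we get
$$\operatorname{wt}(H^+(z))(w)=-s_wJ(z,w)+s_zs_wZ(z,w)+s_zJ(w,z)=\Delta(z,w).$$

**Step 2: commutators.** In $\tilde f(w)\tilde e(z)$, moving $B(w)$ to the right of $\tilde e(z)$ gives a factor $\exp J(z,w)$. Moving $A(z)$ to the left of $f(w)$ gives the inverse factor. Hence $[\tilde e(z),\tilde f(w)]=A(z)[e(z^+),f(w)]B(w)$, and (5.5) gives
$$\hbar\,[\tilde e(z),\tilde f[\varphi]]=\varphi(z^+)H^+(z)-\varphi(z^-)H^-(z).\tag{5.13}$$

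Next we show that $[\tilde e(z),\tilde e(w)]=0$. We have
$$\tilde e(z)\tilde e(w)=\exp(s_zJ(w,z))\,A(z)A(w)\,e(z^+)e(w^+).$$
Suppose $z,w$ are values of the local coordinate at one point of $S$. Then $\Delta$ is the difference of the two expansions of $\log\frac{z^+-w}{z-w}$, and (5.11) gives
$$I:=s_zJ(w,z)-\log\frac{z^+-w}{z-w}\Big|_{w\ll z}=s_wJ(z,w)-s_zs_wZ(z,w)-\log\frac{z^+-w}{z-w}\Big|_{z\ll w}.$$
At each order in $\hbar$, the first expression has bounded pole order in $w$ and the second in $z$. So $I\in\hbar\mathcal K_2[[\hbar]]$.

Apply $s_zs_w$ to (5.4), with $\varphi$ the coordinate, and multiply by $\exp(I)A(z)A(w)$. The result is $(z-w)[\tilde e(z),\tilde e(w)]=0$. Thus the coefficient of $z^iw^j$ in the commutator depends only on $i+j$. It is also antisymmetric in $i,j$, so it vanishes.

If $z,w$ belong to different points of $S$, then $\Delta=0$. The same computation, with $\varphi$ an idempotent separating the two points and without the logarithms, gives commutativity at once.

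So $\Phi$ is symmetric. At each order in $\hbar$ and $\lambda-\lambda_0$, it has bounded pole order in $u_n$, hence in every variable. Therefore $\Phi\in\mathcal S_n$.

**Step 3: inserting $H^\pm$.** For $\Gamma(z,w)=\omega_{w-P}(z)/\omega(z)$ we have $\delta=\Gamma|_{w\ll z}-\Gamma|_{z\ll w}$. In the variable $w$, the first expansion has coefficients in $\mathfrak m$. The second has coefficients in $\mathcal K_{\rm out}$, since $\Gamma(z,\cdot)$ has zero $\mathcal A$-periods and constant $\mathcal B$-periods. Hence
$$\Delta(z,w)=\log Q^+(z,w)\big|_{w\ll z}-\log Q^+(z,w)\big|_{z\ll w}\tag{5.14}$$
is the decomposition of $\Delta$ along $\mathfrak m\oplus\mathcal K_{\rm out}$. By (5.1), the coefficient of $r_a(w)$ in $\Delta$ is $\langle\Delta(z,\cdot),\omega_a/\omega\rangle=2\nu_a^+(z)$.

Put $k_1=k_0k_{\rm out}$. Then
$$H^+(z)=k_1(z)k_{\mathfrak m}(z),\qquad H^-(z)=\kappa(z)\,k_1(z^-)^{-1}k_{\mathfrak m}(z^-)^{-1}.$$
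By Step 1, the two terms of (5.14) are the weights of $k_{\mathfrak m}$ and $k_1$. By (5.8), $k_1(z)$ is $\exp\sum_a\nu_a^+(z)h_a$ times an exponential in the $h^+[r]$. Define $\Pi(z)$ as the eigenvalue of that exponential on $\ell$. Since $\mathfrak H_{\rm out}$ is abelian,
$$\ell_\lambda\circ k_1(z)=\Pi(z)\,\ell_{\lambda+\nu^+(z)}.$$

In a product $\tilde e(y_0)\cdots\tilde e(y_n)$, replace $\tilde e(y_i)$ by $H^\pm(y_i)$. Move its $k_1$-factor left to $\ell_\lambda$ and its $k_{\mathfrak m}$-factor right to $v$. Using (5.14), together with $Q^+(x^-,y)^{-1}=Q^-(x,y)$ and $-\nu^+(x^-)=\nu^-(x)$, we obtain
$$\ell_\lambda\bigl(\tilde e(y_0)\cdots H^\pm(y_i)\cdots\tilde e(y_n)v\bigr)=\pm\hbar\,c^\pm(y_i)\prod_{j\ne i}Q^\pm(y_i,y_j)\;\Phi\bigl(\lambda+\nu^\pm(y_i)\,\big|\,(y_j)_{j\ne i}\bigr).\tag{5.15}$$
For every $i$, the right side is expanded in the same region $y_n\ll\dots\ll y_0$.

**Step 4: conclusion.** Let $\rho$ be meromorphic of type $\lambda$ and regular off $S$. Conjugation by $\exp\sum(\lambda-\lambda_0)_ah_a$ sends $f[\rho]$ to $f[\rho\exp(-2\sum(\lambda-\lambda_0)_aMr_a)]$, whose argument has type $\lambda_0$. So $\ell_\lambda\circ f[\rho]=0$. The dependence of $B(z)$ on $z$ is through functions in $R$, so also $\ell_\lambda\circ\tilde f[\rho]=0$. Thus the second term of (5.7) contributes nothing to (5.9).

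In the first term of (5.7), move $\tilde f$ to the right, where it kills $v$. By (5.13) and (5.15) with $(y_0,\dots,y_n)=(z,u_1,\dots,u_n)$, the commutators give the terms $x=u_i$ of (2.2). By (5.15) with $i=0$, the last two terms of (5.7) give the terms $x=z$. This proves (5.9). ∎

## Appendix. Comparison with the formulas of [EF]

Nothing above depends on this appendix except the identification of our notation with that of [EF].

**A.1. Green functions.** By Cauchy's formula, $C_\lambda(z,w)|_{w\ll z}$ reproduces the series with poles bounded by $(g-1)P$. It is therefore the dual-basis sum $G_{2\lambda}(z,w)$ of [EF]. Their identity $\delta(z,w)=G_{2\lambda}(z,w)+G_{-2\lambda}(w,z)$ gives $G_{-2\lambda}(w,z)=-C_\lambda(z,w)$, and it gives the two halves of $\tilde f$ in (5.7). When $\omega$ has several zeros, we take this identity as the definition of $G_{-2\lambda}$ and read "regular outside $P_0$" as "regular outside $S$".

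**A.2. The function $q_{\mathfrak m}$ and the shift.** By definition, $\log q_{\mathfrak m}(z,w)$ is the $\mathfrak m$-component in $w$ of $\frac{s_z}{1+s_z}Z(w,z)$. The shift $\sum_ib_{ai}e^i(z)$ of [EF] is half its $r_a$-coefficient. By (5.2), this series equals $\Delta(z,w)$ modulo terms lying in $R$ in the variable $w$. So (5.14) gives $q_{\mathfrak m}=Q^+$, and the shift is
$$\nu_a^+=\frac{\hbar}{1+s^{-1}}\,\mathsf T(\omega_a/\omega).$$
The factor $\mathsf T$ is lost at the end of the proof of [EF, Proposition 9.1].

**A.3. The current $k_a$.** Formula (5.12) gives
$$-\operatorname{wt}(k^-(z))(w)=2(s_z^2-s_z)\alpha(z,w)-\frac{s_z}{1+s_z}Z(w,z)+\frac{s_z(s_z^2s_w^2-1)}{(1+s_z)(1+s_w)}Z(z,w).$$
Its $\mathcal K_{\rm out}$-component is, term by term, the right side of the equation defining the kernel of $k_a$ in [EF, §3]. By (5.8), the left side of that equation is $-\operatorname{wt}(k_a)$. Hence $k_a=k_{\rm out}$.

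**A.4. The coefficients $a_\lambda$ and $b'_\lambda$.** Let $G=\sum\eta^i\otimes\eta_i$. This is an antisymmetric rational function with a simple pole on the diagonal. In [EF] one has $b_\lambda=\kappa_0b'_\lambda$ and, with $\hbar\tau$ in place of $\tau$,
$$\hbar a_\lambda(z)=\mu(z^+)+(G_{-2\lambda}-G)(z^+,z)-V(z,z^{++}),$$
$$\hbar b'_\lambda(z)=\mu'(z^+)-(G_{-2\lambda}-G)(z^-,z)+V(z,z).$$
Here
$$V(z,w)=\sum_i\eta^i(z)(s^{-1}\eta_i)_R(w),\qquad \mu=\partial_\hbar\log(e^{-\phi}\psi)\big|_{w=z},\qquad \mu'=\mu-2\partial_\hbar\bigl(\hbar\tau(z,z)\bigr).$$
The functions $\phi,\psi$ vanish at $\hbar=0$ and satisfy
$$(\partial_\hbar-\partial_z)\psi=-1-\gamma\psi^2,\qquad(\partial_\hbar-\partial_z)\phi=-\gamma\psi,\qquad\gamma=-\partial_zG-G^2\in R\otimes R.$$

These equations show that $\Xi=e^{-\phi}(1-G\psi)$ solves $(\partial_\hbar-\partial_z)\Xi=G\,\Xi$ with initial value $1$. So $\Xi=\exp\int_0^\hbar e^{t\partial_z}G\,dt$ and $\partial_\hbar\Xi=G(z^+,w)\,\Xi$. Taking residues at $w=z$ for small $\hbar\ne0$ gives $\mu(z)=G(z^+,z)$.

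For a series $p(\partial)$, duality gives
$$\sum_i\eta^i(z)\,(p(\partial)\eta_i)_R(w)=\bigl(p(\partial_w)-p(-\partial_z)\bigr)G(z,w).$$
Hence $V=G(z,w^-)-G(z^+,w)$ and, by (5.2), $2\tau(z,z)=(\mathsf T_z-\mathsf T_w)G|_{w=z}$. Since $\partial_\hbar(\hbar\mathsf T)=(s+s^{-1})/2$, we get $\mu'(z)=G(z,z^-)$. All terms in $G$ now cancel, leaving
$$\hbar a_\lambda(z)=-C_\lambda(z,z^+),\qquad \hbar b'_\lambda(z)=C_\lambda(z,z^-).$$
These are the coefficients in (2.2) and (5.7). By §4 they are the only values for which the poles at $u_i=z$ cancel.

**A.5. The arguments in $\hat f[\rho]$.** For $\rho$ as in Step 4, formulas (5.13) and (5.15) give
$$\ell_\lambda\bigl(\tilde e(u_0)\cdots\tilde e(u_n)\tilde f[\rho]v\bigr)=(F[\rho]\Phi)(\lambda|u_0,\dots,u_n).$$
So $F[\rho]$ is the operator induced by $\tilde f[\rho]$, which is how $\hat f[\rho]$ is used in [EF].

**A.6. The printed shift fails for $g\ge2$.** Take $n=0$. The printed shift is $\tilde\nu_a=\nu_a^+-\frac{\hbar^3}{12}\partial^2(\omega_a/\omega)+O(\hbar^4)$. Distinct translations of $\lambda$ are linearly independent. So commutativity would make $a_\lambda(z)\,a_{\lambda+\tilde\nu(z)}(w)$ symmetric in $z,w$. By Theorem 1, the same expression with $\nu^+$ is symmetric.

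Up to a factor independent of $\lambda$, the kernel $C_\lambda(z,y)$ is $\theta(\zeta+2\lambda+\int_z^y\vec\omega)/\theta(\zeta+2\lambda)$, for a constant $\zeta$ and $\vec\omega=(\omega_a)$ [F, Chapter II]. Taking the ratio of the two symmetric expressions at order $\hbar^4$ therefore gives $\partial_z^2\mathcal H=\partial_w^2\mathcal H$, where
$$\mathcal H(z,w)=\sum_{a,b}\frac{\partial^2\log\theta(\zeta+2\lambda)}{\partial\lambda_a\partial\lambda_b}\,\frac{\omega_a}{\omega}(z)\,\frac{\omega_b}{\omega}(w).$$
The functions $\mathcal H(\cdot,w)$ would then span a finite-dimensional $\partial^2$-stable space. Since $\partial$ raises the order of every pole, they would be constant. The Hessian of $\log\theta$ would thus annihilate a fixed hyperplane, and the theta divisor would be invariant under translations along it. For $g\ge2$ this contradicts the ampleness of the theta divisor.
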